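\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\cZ{\mathcal Z}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\e{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Coalescence in all directions]{A sharp criterion for coalescence of geodesics in all directions in the inhomogeneous corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-infinite geodesics of the planar corner growth model whose weight at $(i,j)$ is exponential with rate $a_i+b_j$. Assuming only that the rates are positive, we determine when geodesics that leave every row and column exist, and when they coalesce in all directions simultaneously. The answer depends on the series of inverse squares and inverse cubes of the parameters. For $a_i=b_i=(i+1)^\alpha$ there are three phases. If $\alpha\le1/3$, each direction carries one or two coalescing families. If $1/3<\alpha\le1/2$, coalescence holds in each fixed direction but fails on a set of directions of Hausdorff dimension $1/2$. If $\alpha>1/2$, there is a single coalescing family. The proofs use increment-stationary growth processes and need neither translation invariance nor a limit shape.
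\end{abstract}
\maketitle

\section{Introduction}

\subsection{The inhomogeneous corner growth model and its geodesics}
Let $(a_i)_{i\ge0}$ and $(b_j)_{j\ge0}$ be real sequences such that
\begin{equation}\label{ass}
a_i+b_j>0\qquad\text{for all }i,j\ge0 .
\end{equation}
Let $Y_{(i,j)}\sim\Exp(a_i+b_j)$ be independent weights on $\Z_{\ge0}^2$. For $x\le y$, the last-passage time $G(x,y)$ is the largest total weight of an up-right path from $x$ to $y$, both endpoints included. The maximizing path is almost surely unique and is called the geodesic from $x$ to $y$. A \emph{semi-infinite geodesic} is an infinite up-right path all of whose finite segments are geodesics. Two such paths \emph{coalesce} if they agree from some vertex on.

By uniqueness, two geodesics intersect in a connected set, possibly empty. Hence two geodesics from the same vertex never cross, and two semi-infinite geodesics either coalesce or are eventually disjoint.

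A path, or any sequence of vertices, is \emph{free} if both coordinates tend to infinity. An infinite path that is not free is \emph{trapped}: it ends by following one row or one column. Coalescence is trivial to decide for trapped paths, so this paper is about free geodesics.

\subsection{Aim of the paper and earlier work}
For constant rates, every semi-infinite geodesic has a direction, every direction has a geodesic, and in a fixed direction geodesics are unique and coalesce. This is due to Ferrari and Pimentel \cite{FP}. Sepp\"al\"ainen \cite[Theorems 2.1 and 2.2(i)]{S} reproved it with the increment-stationary process and suggested that such a proof might suit inhomogeneous parameters. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} then described all directions simultaneously, still for constant rates. They used the joint law of Busemann functions \cite{FS} and Coupier's theorem \cite{C} that no direction has three geodesics.

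The closest earlier work is that of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. They assume that the rates are bounded away from zero on quadrants and that the empirical distributions of the parameters have nonzero vague limits. They construct Busemann functions and directed geodesics, including those in the linear segments of the limit shape, and study uniqueness and coalescence in a fixed direction.

We assume only \eqref{ass} and treat all directions at once. The parameters fall into four regimes. In the first, which contains the setting of \cite{EJS}, we classify all free geodesics and prove that each family coalesces. In the second, coalescence fails in uncountably many directions. We know of no earlier example of this in the corner growth model with independent continuous weights. The last two regimes have one coalescing family and none, respectively. Together these results give a necessary and sufficient condition for coalescence in all directions (Corollary \ref{c:main}).

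Several tools are adapted from earlier papers, and we prove the versions that we use. The exit estimate follows \cite{EJS2} and rests on an identity of Rains \cite{R}. Chaining for transversal fluctuations appears in \cite{BSS}. The interchange of columns and the queueing description of two Busemann functions come from \cite{FS}; see \cite{BEMSS} for the inhomogeneous interchange. That coalescence follows from a Busemann process with isolated jumps is from \cite{JRS}. Lemma \ref{l:loc} is a form of the local stationarity of \cite{BBS}. Our exclusion of a third geodesic (Proposition \ref{p:three}) appears to be new. The known proofs use the exclusion process \cite{C}, the scaling of the directed landscape \cite{Bu}, or the ergodic theorem \cite{JRS2}.

\subsection{Other related work}
Johansson \cite{J} studied the passage times for parameters $i^\alpha$, and found Airy, non-universal or trivial limit processes depending on $\alpha$. The dimension $1/2$ in Theorem \ref{t:II} parallels results of \cite{BGH,BaGH} on geodesics of finite duration in KPZ scaling limits. For general i.i.d.\ weights, \cite{JRS2} excludes three geodesics from a vertex with a common direction, and lists the jump condition behind coalescence in all directions as open. We do not address general weights, nor bi-infinite geodesics.

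\subsection{Notation and conventions}
$\Exp(\lambda)$ is the exponential law of rate $\lambda$. The order $\le$ on vertices is coordinatewise, $[x,v]=\{w:x\le w\le v\}$, and $Q_x=\{w:w\ge x\}$. The \emph{level} of $v$ is $v_1+v_2$. We write $u\preceq v$ if $u_1\le v_1$ and $u_2\ge v_2$. A path is \emph{left} of another if this relation holds on every common level. \emph{Transposition} exchanges the two axes, the sequences $a$ and $b$, and the parameters $s$ and $-s$ introduced below. Constants $c,C$ may change from line to line. We enlarge the probability space whenever auxiliary randomness is needed.

\section{Main results on semi-infinite geodesics}

For $q\in\{2,3\}$ put
\[
A_q=\sum_{i\ge0}(1+|a_i|)^{-q},\qquad B_q=\sum_{j\ge0}(1+|b_j|)^{-q}.
\]
Every choice of parameters lies in exactly one of these regimes:
\begin{itemize}
\item[(I)] $A_2=B_2=\infty$ and $A_3+B_3=\infty$;
\item[(II)] $A_2=B_2=\infty$ and $A_3+B_3<\infty$;
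\item[(III)] $A_2+B_2<\infty$;
\item[(IV)] exactly one of $A_2$ and $B_2$ is finite.
\end{itemize}

Since there need not be a limit shape, directions are measured with the parameters. For a rectangle $R=[x,v]$ let
\[
f_R(s)=\sum_{i=x_1}^{v_1}\frac1{a_i+s}+\sum_{j=x_2}^{v_2}\frac1{b_j-s},
\qquad
s\in\cZ_R=\Bigl(-\min_{x_1\le i\le v_1}a_i,\ \min_{x_2\le j\le v_2}b_j\Bigr),
\]
and let $\zeta_x(v)$ be the minimizer of this strictly convex function. Put
\[
\cZ_x=\{z:\ -a_i<z<b_j\ \text{ for all }(i,j)\ge x\}.
\]
This interval may contain its endpoints, and it may be a single point or empty. In regime (I), a free path $\pi$ from $x$ is \emph{$z$-directed} if $\zeta_x(\pi_n)\to z$. When $a\equiv0$ and $b\equiv1$, this says that $\pi$ has asymptotic direction $(z^2,(1-z)^2)$, as in \cite{S}.

\begin{theorem}\label{t:I}
In regime {\rm(I)} the following hold with probability one, simultaneously for all $x$, $y$ and $z$.

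{\rm(i)} Every free geodesic from $x$ is $z$-directed for some $z\in\cZ_x$.

{\rm(ii)} For each $z\in\cZ_x$ there are one or two $z$-directed free geodesics from $x$. Denote the left one by $\pi^{x,z-}$ and the right one by $\pi^{x,z+}$.

{\rm(iii)} If $z\in\cZ_x\cap\cZ_y$, then $\pi^{x,z-}$ coalesces with $\pi^{y,z-}$, and $\pi^{x,z+}$ coalesces with $\pi^{y,z+}$.

{\rm(iv)} The set $\{z:\pi^{x,z-}\ne\pi^{x,z+}\}$ is a countable dense subset of the interior of $\cZ_x$.

Each fixed $z$ lies outside the set in {\rm(iv)} almost surely.
\end{theorem}

In regimes (II) and (III) both sequences tend to $+\infty$. After adding a constant to $a$ and subtracting it from $b$, we may assume there that all $a_i$ and $b_j$ are positive. Put
\[
\tau(v)=\sum_{i=0}^{v_1}a_i^{-2}-\sum_{j=0}^{v_2}b_j^{-2}.
\]
In regime (II), a path is \emph{$t$-directed} if $\tau(\pi_n)\to t\in\R$. Such a path is free. Let $\cE$ be the set of $t$ for which some two $t$-directed geodesics do not coalesce.

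\begin{theorem}\label{t:II}
In regime {\rm(II)} the following hold with probability one.

{\rm(i)} Every free geodesic is $t$-directed for some $t\in\R$. For all $x$ and $t$ there is a $t$-directed geodesic from $x$.

{\rm(ii)} The Hausdorff dimension of $\cE$ is $1/2$.

{\rm(iii)} There are a vertex $p$ and a set $S\subset\cE$ of Hausdorff dimension $1/2$ such that, for $t\in S$, no $t$-directed geodesic from $p+e_1$ coalesces with one from $p+e_2$.

Each fixed $t$ lies outside $\cE$ almost surely. Thus in a fixed direction geodesics are unique and coalesce.
\end{theorem}

\begin{theorem}\label{t:III}
In regime {\rm(III)}, almost surely there is exactly one free geodesic from each vertex, and all of these coalesce. In regime {\rm(IV)}, almost surely there is no free geodesic.
\end{theorem}

The three theorems combine into a criterion that does not refer to directions.

\begin{corollary}\label{c:main}
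Assume \eqref{ass}, and consider the event that for all $x\le y$ and every free geodesic $\pi$ from $x$, some geodesic from $y$ coalesces with $\pi$. This event has probability zero if $A_2=B_2=\infty$ and $A_3+B_3<\infty$. It has probability one in all other cases.
\end{corollary}

Indeed, $\cZ_x\subset\cZ_y$ in regime (I), and in regime (II) one takes a $t$-directed geodesic from $p$ with $t\in S$.

\subsection*{Organization of the paper}
Section \ref{s:stat} develops the increment-stationary process. Section \ref{s:bus} constructs Busemann geodesics and proves Theorem \ref{t:I}. Section \ref{s:conv} proves Theorems \ref{t:II} and \ref{t:III}. The appendix contains the path-crossing lemma.

\section{Increment-stationary last-passage percolation}\label{s:stat}

\subsection{Preliminaries}
A \emph{solution} is a function $h$, taken up to an additive constant, that satisfies
\[
h(w)=Y_w+\max\{h(w+e_1),h(w+e_2)\}.
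\]
Its increments are $I_w=h(w)-h(w+e_1)$ and $J_w=h(w)-h(w+e_2)$. All solutions below will satisfy $I_w\ne J_w$. The \emph{$h$-geodesic} from a vertex steps right at $w$ if $I_w<J_w$, and up otherwise. Summing along a path gives, for $u\le w$,
\begin{equation}\label{dom}
h(u)-h(w)\ge G(u,w)-Y_w ,
\end{equation}
with equality if and only if the $h$-geodesic from $u$ visits $w$. So $h$-geodesics are geodesics. Two of them coalesce when they meet.

Let $R=[x,v]$ and $s\in\cZ_R$. Place independent weights $\Exp(a_i+s)$ on the row just above $R$, independent weights $\Exp(b_j-s)$ on the column just right of $R$, and weight zero at $v+e_1+e_2$. Let $h(w)$ be the passage time from $w$ to $v+e_1+e_2$. This solution is the \emph{$s$-system} on $R$, and its geodesics are \emph{$s$-geodesics}. Its \emph{dual weights} are $X_w=I_{w+e_2}\wedge J_{w+e_1}$.

If $I,J,Y$ are independent exponentials with rates $\lambda,\mu,\lambda+\mu$, then $(Y+(I-J)^+,\,Y+(J-I)^+,\,I\wedge J)$ has the law of $(I,J,Y)$. Applying this to one unit square at a time gives the \emph{Burke property} \cite{BCS,EJS}. Take a down-right path between the northwest and southeast corners of $[x,v+e_1+e_2]$, and attach $Y_w$ and $X_w$ to the square $[w,w+e_1+e_2]$. Then the increments on the path, the weights $Y$ southwest of it, and the weights $X$ northeast of it are all independent, with
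\[
I_{(i,j)}\sim\Exp(a_i+s),\quad J_{(i,j)}\sim\Exp(b_j-s),\quad X_{(i,j)}\sim\Exp(a_i+b_j).
\]
In particular an $s$-system restricts to an $s$-system on each subrectangle. By Kolmogorov's theorem, $s$-systems exist on $Q_x$ for $s\in\cZ_x$, and likewise on infinite strips. Also
\begin{equation}\label{step}
\P\{I_{(i,j)}<J_{(i,j)}\}=\frac{a_i+s}{a_i+b_j},\qquad
\P\{I_{(i,j)}>J_{(i,j)}\}=\frac{b_j-s}{a_i+b_j}.
\end{equation}

\subsection{Exit estimates}

\begin{lemma}\label{l:exit}
Let $R=[x,v]$ and $\lambda>0$, with $s,s+2\lambda\in\cZ_R$. For each column $i$ of $R$, the probability that the $s$-geodesic from $x$ leaves $R$ through the east side is at most
\[
\min\Bigl\{1,\,2\sqrt{(a_i+s)/\lambda}\Bigr\}\,\exp\bigl\{\tfrac12\lambda^2f_R'(s+2\lambda)\bigr\}.
\]
By transposition, if $s,s-2\lambda\in\cZ_R$, then for each row $j$ of $R$ the probability of leaving through the north side is at most
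\[
\min\Bigl\{1,\,2\sqrt{(b_j-s)/\lambda}\Bigr\}\,\exp\bigl\{-\tfrac12\lambda^2f_R'(s-2\lambda)\bigr\}.
\]
\end{lemma}

\begin{proof}
For $r,r'\in\cZ_R$ let $G^{r,r'}$ be the passage time from $x$ to $v+e_1+e_2$ when the north boundary has rates $a_i+r$ and the east boundary has rates $b_j-r'$. Couple these models by rescaling the same boundary exponentials. In the $r'$-system, $G^{r',r'}$ minus the sum of the north weights is the sum of the independent increments on the west side. Changing the north rates from $a_i+r$ to $a_i+r'$ therefore gives
\[
\E\,e^{(r-r')G^{r,r'}}=\prod_i\frac{a_i+r}{a_i+r'}\prod_j\frac{b_j-r'}{b_j-r}=\exp\int_{r'}^rf_R .
\]
Suppose the $s$-geodesic leaves through the east side. The maximizer for $G^{s,s+\lambda}$ then also does, because only the east weights have been raised. It uses no north weight, so $G^{s,s+\lambda}\le G^{s+2\lambda,s+\lambda}$. By the Cauchy--Schwarz inequality the probability is at most
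\[
\bigl(\E e^{\lambda G^{s+2\lambda,s+\lambda}}\,\E e^{-\lambda G^{s,s+\lambda}}\bigr)^{1/2}
=\exp\Bigl\{\frac12\int_s^{s+\lambda}[f_R(r+\lambda)-f_R(r)]\,dr\Bigr\}.
\]
Each term of $f_R$ is convex, so it contributes to the exponent at most $\lambda^2/2$ times its derivative at $s+2\lambda$. For column $i$ this bound is at least $-1/8$, while the exact contribution is
\[
\frac12\log\frac{(a_i+s)(a_i+s+2\lambda)}{(a_i+s+\lambda)^2}\le\frac12\log\frac{2(a_i+s)}\lambda .
\]
Since $\sqrt2\,e^{1/8}<2$, both bounds follow.
\end{proof}

The cubic series enter through the next estimate, which controls the whole geodesic. For $R=[x,v]$, $s\in\cZ_R$ and $w\in R$, put
\[
\tau_s(w)=\sum_{x_1\le i<w_1}(a_i+s)^{-2}-\sum_{x_2\le j<w_2}(b_j-s)^{-2},
\qquad
\theta_R=\bigl(\tfrac12f_R''(s)\bigr)^{2/3}.
\]
Thus $\theta_R^{3/2}$ is the sum of all $(a_i+s)^{-3}$ and $(b_j-s)^{-3}$ over the columns and rows of $R$.

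\begin{lemma}\label{l:max}
The $s$-geodesic $\pi$ from $x$ satisfies, for all $u>0$,
\[
\P\Bigl\{\max_{w\in\pi\cap R}|\tau_s(w)|\ge u\theta_R\Bigr\}\le 2\cdot8^4\,e^{-u/160}.
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_R$. Let $w\in R$ satisfy $\tau_s(w)\ge u\theta$. If $\pi$ visits a vertex $w'\succeq w$, then it leaves $[x,w-e_1]$ through the east side. The function $f$ of that rectangle has $f'(s)\le(1-u)\theta$. With $\lambda=\theta^{-1/2}/4$ we have $2\lambda\le(b_j-s)/2$ for all rows of $R$. So $f''\le16\theta^{3/2}$ on $[s,s+2\lambda]$, and $f'(s+2\lambda)\le(9-u)\theta$. By Lemma \ref{l:exit},
\begin{equation}\label{one}
\P\{\pi\text{ visits some }w'\succeq w\}\le e^{(9-u)/32}.
\end{equation}

We show by induction on the size of $R$ that $\P\{\max_{\pi\cap R}\tau_s\ge u\theta\}\le8^4e^{-u/160}$. Transposition then completes the proof. The claim is trivial for a single vertex, and also when $e^{-u/640}\ge1/8$. So assume $e^{-u/640}<1/8$.

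Remove a median column and a median row, so that each of the at most four remaining rectangles $R'$ has $\theta_{R'}\le2^{-2/3}\theta$. Consider the removed column, the removed row, and the union of the west and south sides of each $R'$. These are at most six down-right paths, and $\tau_s$ increases along each. Apply \eqref{one} to the first vertex of each at which $\tau_s\ge u\theta/5$. Outside an event of probability $8e^{-u/160}$, we have $\tau_s<u\theta/5$ at every vertex that $\pi$ shares with these paths.

Suppose this holds and $\pi$ meets $R'$. Let $x'$ be the last vertex on the west and south sides of $R'$ with $\tau_s(x')<u\theta/5$. It is deterministic, and $\pi$ enters $R'$ at a vertex $\preceq x'$. The $s$-geodesic $\pi'$ from $x'$ does not cross $\pi$, so each vertex of $\pi\cap R'$ is $\preceq$ some vertex of $\pi'\cap R'$. Hence $\max_{\pi\cap R'}\tau_s\ge u\theta$ forces $\tau_s$ to increase by at least $\frac45u\theta\ge\frac54u\theta_{R'}$ along $\pi'\cap R'$. By induction the total probability is at most
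\[
8e^{-u/160}+4\cdot8^4e^{-u/128}\le8^4e^{-u/160}.\qedhere
\]
\end{proof}

By exhaustion, Lemma \ref{l:max} also applies to infinite rectangles with $\theta_R<\infty$.

\begin{lemma}\label{l:free}
{\rm(a)} If $A_2=B_2=\infty$ and $s\in\cZ_x$, the geodesics of an $s$-system on $Q_x$ are almost surely free.

{\rm(b)} Let $k\ge x_1$ and $s_n\to-a_k$. Let $\gamma^n$ be the geodesic from $x$ of an $s_n$-system, defined on $Q_x$ or on a horizontal strip whose height tends to infinity. Almost surely, every semi-infinite geodesic from $x$ that is left of all $\gamma^n$ is trapped. The transposed statement also holds.
\end{lemma}

\begin{proof}
(a) Fix $m$ and a small $\lambda$. Then $f'_{[x,(m,n)]}(s-2\lambda)\to\infty$ as $n\to\infty$. By Lemma \ref{l:exit} the geodesic from $x$ almost surely passes column $m$. Rows and other starting points are treated in the same way.

(b) If a geodesic left of all $\gamma^n$ steps from $(k,j)$ to $(k+1,j)$, then each $\gamma^n$ leaves column $k$ in a row at most $j$. By \eqref{step} the probability of this tends to zero.
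\end{proof}

\subsection{Queues and the interchange of columns}
For positive sequences $J=(J_t)$ and $K=(K_t)$ define
\[
E_l(J,K)=\sup_{j\ge l}\Bigl(\sum_{t=l}^jJ_t-\sum_{t=l}^{j-1}K_t\Bigr),\qquad
D_l(J,K)=J_l+\bigl(K_l-E_{l+1}(J,K)\bigr)^+ .
\]
Note that $D_l$ is nondecreasing in $K$.

\begin{lemma}\label{l:queue}
Let $B_2=\infty$ and $s<s'<b_t$ for all $t\ge l$. Let $J_t\sim\Exp(b_t-s)$ and $K_t\sim\Exp(b_t-s')$ be independent. Then $E_l,D_l,D_{l+1},\dots$ are independent, with $E_l\sim\Exp(s'-s)$ and $D_t\sim\Exp(b_t-s')$.
\end{lemma}

\begin{proof}
Take the $s'$-system on one infinite column with parameter $a=-s$. Its weights play the role of $J$ and its east boundary that of $K$. As in Lemma \ref{l:free}(a), its geodesics leave the column. So its horizontal increments are the $E_t$ and its vertical increments are the $D_t$. Apply the Burke property.
\end{proof}

\begin{lemma}\label{l:swap}
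Let $h$ be a solution with increments $I,J$, and put $X_w=I_{w+e_2}\wedge J_{w+e_1}$. Let $G_X$ denote passage times for the weights $X$. For $(c,l)\le w=(k,n)$, the quantity
\begin{equation}\label{H1}
H_w(l)=\max_{l\le j\le n}\Bigl[G((c,l),(k,j))+\sum_{t=j}^nJ_{(k+1,t)}\Bigr]
\end{equation}
also equals
\begin{equation}\label{H2}
\max_{l\le j\le n}\Bigl[\sum_{t=l}^jJ_{(c,t)}+G_X((c,j),w)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
First let $k=c$, and put $d_t=h(c+1,t)-h(c,t+1)$. Then $Y_{(c,t)}=J_{(c,t)}-d_t^+$ and $X_{(c,t)}=J_{(c+1,t)}-d_t^+$. After subtracting $h(c,l)-h(c+1,n+1)$, the two expressions become
\[
\max_j\Bigl(d_j-\sum_{t=l}^jd_t^+\Bigr)\qquad\text{and}\qquad\max_j\Bigl(d_j-\sum_{t=j}^nd_t^+\Bigr).
\]
Both equal $\min\{0,\max_jd_j\}$. For general $k$, apply this case to the columns $k,k-1,\dots,c$ in turn.
\end{proof}

\section{Busemann geodesics and proof of Theorem \ref{t:I}}\label{s:bus}

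Regime (I) is assumed in this section, except in Corollary \ref{c:couple}. Until Section \ref{s:end} we work in a quadrant $Q_o$ for which the interior $\cZ_o^\circ$ of $\cZ_o$ is nonempty.

\subsection{Busemann functions}
For $s\in\cZ_o^\circ$, the numbers $a_i+s$ and $b_j-s$ are comparable to $1+|a_i|$ and $1+|b_j|$. Put
\[
C_v=\sum_{i=o_1}^{v_1}(1+|a_i|)^{-3}+\sum_{j=o_2}^{v_2}(1+|b_j|)^{-3}.
\]
For fixed $x\ge o$ we have $f''_{[x,v]}\ge cC_v-C$, and $C_v\to\infty$ along free sequences. Therefore, for $z\in\cZ_o$, a free sequence satisfies $\zeta_x(v_n)\to z$ if and only if, for $s\in\cZ_o^\circ$,
\begin{equation}\label{dir}
f'_{[o,v_n]}(s)\to+\infty\ \text{ when }s>z,\qquad f'_{[o,v_n]}(s)\to-\infty\ \text{ when }s<z .
\end{equation}
(If $z$ is an endpoint of $\cZ_o$, the corresponding endpoint of $\cZ_{[x,v_n]}$ tends to $z$, so one inequality is automatic.) Condition \eqref{dir} does not involve $x$, and we call such a sequence $z$-directed.

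The function $v\mapsto f'_{[o,v]}(s)$ decreases in the order $\preceq$. So if $v_n$ is $z$-directed, $v'_n$ is $z'$-directed and $z<z'$, then $v'_m\preceq v_n$ fails for all large $m$ and $n$. We use this separation repeatedly. Deterministic $s$-directed sequences exist for $s\in\cZ_o^\circ$: in column $k$, take the lowest vertex $v$ with $f'_{[o,v]}(s)\ge0$.

\begin{lemma}\label{l:dir}
For $s\in\cZ_o^\circ$, the geodesics of an $s$-system on $Q_o$ are almost surely $s$-directed.
\end{lemma}

\begin{proof}
The geodesic $\pi$ from $x$ is free by Lemma \ref{l:free}. The set $\{v\ge x:C_v\le2^r\}$ lies in a possibly infinite rectangle $R$ with $\theta_R\le C2^{2r/3}$. Apply Lemma \ref{l:max} with $u=r$, and then the Borel--Cantelli lemma. This gives $\tau_s(\pi_n)=o(C_{\pi_n})$, hence $f'_{[o,\pi_n]}(s)=o(C_{\pi_n})$. The lower bound on $f''$ yields \eqref{dir}.
\end{proof}

Put $s$-systems $h^s$ for a countable dense set of $s\in\cZ_o^\circ$ on one probability space with the weights $Y$. Suppose $v_n$ is $z$-directed and $s<z<s'$. For each $w$ and all large $n$, Lemmas \ref{l:dir} and \ref{l:cross}(b) give
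\begin{equation}\label{sand}
J^s_w\le G(w,v_n)-G(w+e_2,v_n)\le J^{s'}_w ,
\end{equation}
with reversed inequalities for horizontal increments. So $J^s_w$ is nondecreasing and $I^s_w$ is nonincreasing in $s$. Their means are continuous in $s$. Hence for fixed $s$, the increments of $h^s$ are almost surely the limits of the increments of $G(\,\cdot\,,v_n)$ along a deterministic $s$-directed sequence. Thus $h^s$ is a function of $Y$ and does not depend on $o$. It is the \emph{Busemann function} with parameter $s$.

\begin{proposition}\label{p:joint}
Let $s<s'$ lie in $\cZ_o^\circ$ and fix a column $c$. Let $J^s$ and $J^{s'}$ be the sequences of vertical increments of $h^s$ and $h^{s'}$ on column $c$. Let $X$ be the dual weights of $h^s$ on the columns $i\ge c$. Let $K^r$ be the vertical increments on column $c$ of the Busemann function of $X$ with parameter $r$. Then $X$ is independent of $J^s$, and $J^{s'}=D(J^s,K^{s'})$ almost surely.
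\end{proposition}

\begin{proof}
By the Burke property, $X$ is independent of $J^s$ and has the law of $Y$. Define $H_w$ from $h^s$. Since $h^s$ has smaller vertical increments than $h^{s'}$, \eqref{H1} and \eqref{dom} give, for $w=(k,n)$,
\[
H_w(l)+h^{s'}(k+1,n)-J^s_{(k+1,n)}\le h^{s'}(c,l).
\]
Equality holds if $w$ is the last vertex in column $k$ of the $s'$-geodesic from $(c,l)$. Now let $w$ be the last vertex in column $k$ of the $s'$-geodesic from $(c,l+1)$. Then
\[
J^{s'}_l\ge H_w(l)-H_w(l+1).
\]
Put $K^w_t=G_X((c,t),w)-G_X((c,t+1),w)$. By \eqref{H2}, the right-hand side equals
\[
J^s_l+\Bigl(K^w_l-\max_{l<j\le n}\Bigl[\sum_{t=l+1}^jJ^s_t-\sum_{t=l+1}^{j-1}K^w_t\Bigr]\Bigr)^+ .
\]
Let $s<r<s'$. As $k\to\infty$, the vertices $w$ form an $s'$-directed sequence. So for large $k$, the $r$-geodesic of $X$ from $(c,l)$ leaves $[(c,l),w]$ through the north side, and so do those from higher vertices of column $c$. Lemma \ref{l:cross}(b) gives $K^w_t\ge K^r_t$ for $l\le t<n$. Hence $J^{s'}_l\ge D_l(J^s,K^r)$.

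Also $D_l(J^s,K^{s'})\ge D_l(J^s,K^r)$. By Lemma \ref{l:queue}, the mean of $D_l(J^s,K^r)$ tends to the common mean of $J^{s'}_l$ and $D_l(J^s,K^{s'})$ as $r\uparrow s'$. So these two variables are equal.
\end{proof}

In particular, Lemma \ref{l:queue} gives
\begin{equation}\label{jump}
\P\{J^s_l\ne J^{s'}_l\}=\P\{K^{s'}_l>E_{l+1}(J^s,K^{s'})\}=\frac{s'-s}{b_l-s},
\end{equation}
and the event in \eqref{jump} is independent of $(J^{s'}_t)_{t>l}$.

\begin{corollary}\label{c:couple}
Under \eqref{ass} alone, let $R$ be a rectangle and $s_1<s_2$ lie in $\cZ_R$. Finitely many systems on $R$ with parameters in $[s_1,s_2]$ can be coupled, with the same weights $Y$, as follows. Their increments $J^s$ on the west side are nondecreasing in $s$, they satisfy \eqref{jump}, and for each interval $l\le t<l'$ of rows of $R$,
\[
\sum_{t=l}^{l'-1}(J^{s_2}_t-J^{s_1}_t)=(M-E)^+,\qquad
M=\max_{l\le j<l'}\Bigl(\sum_{t=j}^{l'-1}K_t-\sum_{t=j+1}^{l'-1}J^{s_1}_t\Bigr).
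\]
Here $E\sim\Exp(s_2-s_1)$ and the variables $K_t\sim\Exp(b_t-s_2)$ and $J^{s_1}_t$, $l\le t<l'$, are independent.
\end{corollary}

\begin{proof}
Continue the two sequences beyond $R$ by their minima over $R$. The resulting model is in regime (I), and Proposition \ref{p:joint} applies to it. The formula follows by iterating $E_t=J_t+(E_{t+1}-K_t)^+$, with $E=E_{l'}$.
\end{proof}

\subsection{Coalescence}\label{s:coal}
Let $\mathcal K$ be a compact subinterval of $\cZ_o$. By \eqref{jump}, the expected number of changes of $s\mapsto J^s_w$ along any finite set of rationals in $\mathcal K\cap\cZ_o^\circ$ is at most $|\mathcal K|/(b_{w_2}-\max\mathcal K)$. So almost surely this monotone function takes finitely many values on those rationals. By transposition the same holds for $I^s_w$.

For every $z\in\cZ_o$, define $h^{z-}$ and $h^{z+}$ as the limits of $h^s$ along rationals $s\uparrow z$ and $s\downarrow z$. At an endpoint of $\cZ_o$ only one of these makes sense, and we use it for both signs. On any finite set, $h^{z\pm}$ \emph{equals} $h^s$ for all $s$ close enough to $z$ on the corresponding side. In particular $I_w\ne J_w$ for $h^{z\pm}$.

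Let $\pi^{x,z\pm}$ denote the $h^{z\pm}$-geodesic from $x$. For interior $z$ it lies between $s$-geodesics with $s$ arbitrarily close to $z$, so it is free and $z$-directed. For an endpoint $z\in\cZ_o$, the limit is a $z$-system. Its geodesics are free by Lemma \ref{l:free}, and $z$-directed by \eqref{dir}.

\begin{proposition}\label{p:coal}
Almost surely, for all $z\in\cZ_o$, all $x,y\ge o$, and either sign, $\pi^{x,z\pm}$ and $\pi^{y,z\pm}$ coalesce.
\end{proposition}

\begin{proof}
By symmetry, consider a limit $h^{z+}$ from the right. Moving along the geodesics, we may assume that $x\preceq y$ lie on the same level. Choose a rational $s>z$ with $h^s(x)-h^s(y)=h^{z+}(x)-h^{z+}(y)$. The $s$-geodesic from $x$ starts left of $\pi^{y,z+}$ and ends up right of it, so the two meet. By Lemma \ref{l:cross}(c), $\pi^{x,z+}$ visits the meeting point.
\end{proof}

\subsection{No three geodesics}

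\begin{proposition}\label{p:three}
Almost surely there is no $z\in\cZ_o^\circ$ for which $Q_o$ contains three pairwise disjoint free $z$-directed geodesics.
\end{proposition}

\begin{proof}
Free paths cross every distant column. So it suffices to treat geodesics $\gamma^1,\gamma^2,\gamma^3$ from fixed vertices $(c,l_1),(c,l_2),(c,l_3)$ with $l_1>l_2>l_3$, and $z$ in a fixed compact subset of $\cZ_o^\circ$. Let $\delta>0$ be small and rational. We show that for each relevant $s\in\delta\Z$, the probability of such a triple with $z\in[s+2\delta,s+3\delta]$ is $O(\delta^{3/2})$. Summing over $O(1/\delta)$ values of $s$ and letting $\delta\to0$ then finishes the proof.

Use the notation of Proposition \ref{p:joint} for this $s$, and put $s_1=s+\delta$ and $s_2=s+4\delta$. Suppose the triple exists. Let $w_i=(k,n_i)$ be the last vertex of $\gamma^i$ in column $k$, with $k$ large.

{\bf Step 1.} \emph{We have $K^{s_1}_t\ne K^{s_2}_t$ for some $l_3\le t<l_1$.}

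By \eqref{H1}, $H_{w_i}(l_i)$ is a passage time to $(k+1,n_i)$ in the environment whose column $k+1$ carries the vertical increments of $h^s$. These weights are again independent and continuous. We claim that the maximizing path is the segment of $\gamma^i$.

Let $l_i\le j<n_i$. The $s$-geodesic from $(k+1,j)$ starts below $\gamma^i$ and ends up left of it, because $s<z$. Let $q$ be a vertex they share. Then
\begin{align*}
G((c,l_i),(k,j))+h^s(k+1,j)&\le G((c,l_i),q)-Y_q+h^s(q)\\
&\le G((c,l_i),w_i)+h^s(k+1,n_i).
\end{align*}
The second inequality uses \eqref{dom} along $\gamma^i$ from $(k+1,n_i)$ to $q$. So the maximum in \eqref{H1} is attained at $j=n_i$, as claimed.

Put $M_i(l)=H_{w_i}(l)-h^s(c,l)$. The three maximizing paths are disjoint, so Lemma \ref{l:cross}(a) gives
\begin{equation}\label{strict}
\begin{aligned}
M_2(l_2)-M_2(l_1)&>M_1(l_2)-M_1(l_1),\\
M_3(l_3)-M_3(l_2)&>M_2(l_3)-M_2(l_2).
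\end{aligned}
\end{equation}
By \eqref{H2},
\[
M_i(l)=\max_{l\le j\le n_i}\bigl[G_X((c,j),w_i)-h^s(c,j+1)\bigr].
\]
Suppose $K^{s_1}_t=K^{s_2}_t$ for all $l_3\le t<l_1$. By \eqref{sand} for the weights $X$, the increments $K^{w_i}_t$ on these rows do not depend on $i$. So, up to a constant depending on $i$, we have $M_i(l)=\max\{N(l),m_i\}$ for $l_3\le l\le l_1$. Here $N$ is one nonincreasing function and the $m_i$ are numbers.

The first inequality in \eqref{strict} gives $M_2(l_2)>M_2(l_1)$, hence $N(l_2)>m_2$. Then
\[
M_2(l_3)-M_2(l_2)=N(l_3)-N(l_2)\ge M_3(l_3)-M_3(l_2),
\]
contrary to the second inequality.

{\bf Step 2.} \emph{We have $E_{l_1}(J^s,K^{s_2})\le\sum_{t=l_3}^{l_1-1}K^{s_2}_t$.}

Since $\gamma^1$ and $\gamma^2$ are disjoint, Lemma \ref{l:cross}(a) and \eqref{sand} give $J^s_t\ne J^{s_2}_t$ for some $l_2\le t<l_1$. By Proposition \ref{p:joint} this means $K^{s_2}_t>E_{t+1}$. Finally $E_{t+1}\ge E_{l_1}-\sum_{j=t+1}^{l_1-1}K^{s_2}_j$.

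{\bf Step 3.} By \eqref{jump} for the weights $X$, the event $\{K^{s_1}_t\ne K^{s_2}_t\}$ has probability $O(\delta)$ and is independent of $(K^{s_2}_j)_{j>t}$. Since $X$ is independent of $J^s$, for $t<l_1$ this event is independent of $E_{l_1}(J^s,K^{s_2})\sim\Exp(4\delta)$. The latter variable is at most $\delta^{-1/2}$ with probability $O(\delta^{1/2})$. The sum in Step 2 has bounded fourth moment, so it exceeds $\delta^{-1/2}$ with probability $O(\delta^2)$. The conclusions of Steps 1 and 2 therefore hold together with probability $O(\delta^{3/2})$.
\end{proof}

\subsection{Completion of the proof}\label{s:end}
Now let $o$ be arbitrary. Put $\underline a=\inf_{i\ge o_1}a_i$ and $\underline b=\inf_{j\ge o_2}b_j$.

Suppose $\underline a$ is not attained. Then there are infinitely many columns $k$ with $a_k<a_i$ for all $o_1\le i<k$, and along them $a_k\downarrow\underline a$. The weights in such a column have the law of the east boundary of a $(-a_k)$-system on the strip of columns $o_1,\dots,k-1$. Take a system with this boundary, as in \cite{EJS}. Its geodesic from $w$, continued upward if it reaches column $k$, is a trapped geodesic $\gamma^{w,k}$ for $Y$. It is therefore left of every free geodesic from $w$.

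\begin{lemma}\label{l:end}
If $z=-\underline a\in\cZ_o$, then almost surely the geodesic of a $z$-system from $x\ge o$ is the leftmost free geodesic from $x$. The transposed statement holds for $z=\underline b$.
\end{lemma}

\begin{proof}
The $z$-geodesics are free by Lemma \ref{l:free}. If any free geodesic steps up at $w$, then every $\gamma^{w,k}$ does. In particular this holds for the $z$-geodesic. By \eqref{step}, the probability that $\gamma^{w,k}$ steps up at $w$ tends to the probability that the $z$-geodesic does. Hence almost surely, if every $\gamma^{w,k}$ steps up at $w$, so does the $z$-geodesic. No free geodesic can then branch off it to the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:I}]
{\bf Case 1:} $\cZ_o^\circ\ne\varnothing$. Let $\gamma$ be a free geodesic from $o$, and compare it with the $s$-geodesics from $o$ for rational $s$. Suppose it is left of all of them. By Lemma \ref{l:free}(b), $\underline a$ is not attained. So $z=-\underline a\in\cZ_o$, and Lemma \ref{l:end} gives $\gamma=\pi^{o,z+}$. The case where $\gamma$ is right of all of them is symmetric.

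Otherwise $\gamma$ lies between $\pi^{o,z-}$ and $\pi^{o,z+}$ for some $z\in\cZ_o^\circ$. Distinct geodesics from $o$ are eventually disjoint, so by Proposition \ref{p:three} it equals one of the two. This proves (i) and (ii) for $x=o$. If $z\in\cZ_x\cap\cZ_y$, then $z\in\cZ_{x\wedge y}$. So (iii) follows from Proposition \ref{p:coal} whenever $o=x\wedge y$ falls under this case.

If $\pi^{o,z-}\ne\pi^{o,z+}$, then $z$ is a jump of $s\mapsto I^s_w-J^s_w$ at the vertex $w$ where they separate. There are countably many such $z$, and by \eqref{jump} and its transpose a fixed $z$ is almost surely not among them. For rational $s<s'$, the two geodesics from $o$ separate at some vertex $w$. So $I_w-J_w$ changes sign by a jump at some $z\in[s,s']$, and $\pi^{w,z-}\ne\pi^{w,z+}$. These two paths do not coalesce, so $\pi^{o,z-}\ne\pi^{o,z+}$ by (iii). This proves (iv).

{\bf Case 2:} $\cZ_o=\varnothing$. Then $\underline a+\underline b=0$ and exactly one infimum is attained, say $\underline b=b_l$. The parameters $-a_k$ of the geodesics $\gamma^{o,k}$ tend to $b_l$. By Lemma \ref{l:free}(b) there is no free geodesic from $o$.

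{\bf Case 3:} $\cZ_o=\{z\}$. Then neither infimum is attained, and $\cZ_x=\{z\}$ for all $x\ge o$. By Lemma \ref{l:end}, the $z$-geodesic is the only free geodesic from $x$. It is $z$-directed because the intervals $\cZ_{[x,v]}$ shrink to $z$.

Free paths cross every distant column, so it remains to show that the $z$-geodesics from $y=(c,l)$ and $x=y+e_2$ coalesce. Given $\e\in(0,1)$, choose $n$ such that $b^*=\min_{l\le j\le n}b_j$ satisfies $b^*-z<\e(b_l-z)$. Choose $m$ such that the $z$-geodesic from $y$ leaves $R=[y,(m,n)]$ through the north side with probability at least $1-\e$. By \eqref{step}, there is $s\in(z,b^*)$ such that the $s$-geodesic from $x$ leaves $R$ through the east side with probability at least $1-\e$.

Couple the two systems by Corollary \ref{c:couple}, so that $\P\{J^z_y\ne J^s_y\}<\e$. With probability at least $1-3\e$, the two paths meet and Lemma \ref{l:cross}(c) gives coalescence.
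\end{proof}

\section{Convergent series and proofs of Theorems \ref{t:II} and \ref{t:III}}\label{s:conv}

\subsection{Local stationarity}
In this subsection $A_3+B_3<\infty$ and all parameters are positive. A vertex is \emph{far} if both coordinates are large. Rotating a rectangle by $180^\circ$ gives \emph{backward} systems, whose geodesics step down and left. The earlier lemmas apply to them with north replaced by south and east by west.

\begin{lemma}\label{l:flat}
Fix $x$, $s\in\cZ_x^\circ$ and $\e>0$, and let $p\ge x$ be far enough. With probability at least $1-\e$, the function $\tau$ varies by at most $\e$ along the $s$-geodesic from $p$. The same holds along the part in $Q_p$ of the backward $s$-geodesic from any given $v\ge p$.
\end{lemma}

\begin{proof}
We have $|(a_i+s)^{-2}-a_i^{-2}|\le Ca_i^{-3}$, and similarly for rows. So in $Q_p$ the increments of $\tau$ and $\tau_s$ differ by an amount that tends to zero uniformly as $p$ becomes far. Also $\theta_{Q_p}\to0$. Apply Lemma \ref{l:max}.
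\end{proof}

\begin{lemma}\label{l:strad}
Fix $x$, $T$ and $\e>0$. There are $s_1<0<s_2$ in $\cZ_x^\circ$ with the following property for all far $v$ with $|\tau(v)|\le T$. The backward $s_1$-geodesic from $v$ leaves $[x,v]$ through the south side with probability at least $1-\e$. The backward $s_2$-geodesic leaves through the west side with probability at least $1-\e$.
\end{lemma}

\begin{proof}
The minimum $a_*$ of $(a_i)_{i\ge x_1}$ is attained in a column of $[x,v]$. Take $\lambda=a_*/4$ and $-a_*<s_1\le-a_*/2$. Then $f'_{[x,v]}(s_1+2\lambda)\le f'_{[x,v]}(0)\le T+C$. By Lemma \ref{l:exit}, the probability of leaving through the west side is at most $C\sqrt{a_*+s_1}$. Choose $s_1$ close to $-a_*$. The choice of $s_2$ is symmetric.
\end{proof}

For vertices $x,y$ and a vertical segment $L$, let $O(L)$ be the oscillation of $G(x,\cdot)-G(y,\cdot)$ on $L$.

\begin{lemma}\label{l:loc}
Fix $x$, $y$, $T$, $\e>0$ and $q\ge2$. There is $C$ such that, for every vertical segment $L$ of far vertices on which $|\tau|\le T$, there is an event $\cG$ of probability at least $1-\e$ with the following property. For each subsegment $L'\subset L$ on which $\tau$ varies by at most $\eta$,
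\[
\P\bigl(\cG\cap\{O(L')>0\}\bigr)\le C\sqrt\eta,\qquad \E[O(L')^q;\,\cG]\le C\eta^{q/2}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the top of $L$, and take a backward $0$-system on $[0,v]$. Choose $s_1,s_2$ for $x$ by Lemma \ref{l:strad}, with $\e/4$ in place of $\e$. Couple backward $s_1$- and $s_2$-systems on $[x,v]$ to the restriction of the $0$-system by Corollary \ref{c:couple}.

With probability at least $1-\e/2$, the $s_1$-geodesic from the top of $L$ leaves through the south side and the $s_2$-geodesic from the bottom of $L$ leaves through the west side. The same then holds from every vertex of $L$. By Lemma \ref{l:cross}(b), the increments of $G(x,\cdot)$ along $L$ lie between those of these two systems. So do the increments of the $0$-system. Hence on $L'$ the total discrepancy between the increments of $G(x,\cdot)$ and those of the $0$-system is at most the variable $(M-E)^+$ of Corollary \ref{c:couple}.

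The rows involved satisfy $\sum b_t^{-2}\le\eta$, and we may assume $\eta\le2T$. The variables $K_t$ and $J_t^{s_1}$ have $L^q$ norms at most $C/b_t$, and their means differ by at most $C/b_t^2$. Doob's inequality and the Marcinkiewicz--Zygmund inequality give $\|M\|_q\le C\sqrt\eta$. By independence, $\P\{M>E\}\le(s_2-s_1)\E M\le C\sqrt\eta$.

Repeat the construction for $y$ with the same $0$-system, and let $\cG$ be the intersection of the two good events. On $\cG$, the sum of the two discrepancies bounds $O(L')$.
\end{proof}

We also need a compactness argument. Let $\gamma^n$ be the geodesic from $x$ to $v_n$, where $v_n$ is a deterministic free sequence, and let $S_1,S_2,\dots$ be sets of vertices.

\begin{lemma}\label{l:fatou}
Suppose that for all $r$ and $\e$ there is $N$ such that, for all large $n$, the part of $\gamma^n$ beyond level $N$ lies in $S_r$ with probability at least $1-\e$. Then almost surely some semi-infinite geodesic from $x$ eventually stays in each $S_r$.
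\end{lemma}

\begin{proof}
Choose $N_r$ for the error $\e2^{-r}$. For each $m$ take $n_m\ge m$ so large that $\gamma^{n_m}$ satisfies the first $m$ conditions with probability at least $1-\e$. By Fatou's lemma, with probability at least $1-\e$ this happens for infinitely many $m$. A subsequential limit of these paths is the required geodesic.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:II}]
{\bf Step 1: directions.} Fix rational $t$ and $\e>0$. There are arbitrarily far vertices at which $\tau$ is arbitrarily close to $t$. By Lemma \ref{l:flat}, almost surely some semi-infinite geodesic stays in $\{|\tau-t|<\e\}$. No other geodesic can cross it infinitely often. Hence $\tau$ has a limit in $[-\infty,\infty]$ along every semi-infinite geodesic.

By Lemma \ref{l:max}, $\tau$ is bounded along the $s$-geodesic from $x$ for each $s\in\cZ_x^\circ$. A geodesic from $x$ with limit $-\infty$ is therefore left of all these. Since $\min_{i\ge x_1}a_i$ is attained, it is trapped by Lemma \ref{l:free}(b). The limit $+\infty$ is symmetric.

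{\bf Step 2: existence.} Fix $x$ and a rational $t$, and take a free sequence with $\tau(v_n)\to t$. Let $S_r=\{|\tau-t|\le1/r\}$. By Lemma \ref{l:strad}, with probability at least $1-2\e$ the geodesic $\gamma^n$ lies between the backward $s_1$- and $s_2$-geodesics from $v_n$. By Lemma \ref{l:flat}, for a suitable $p$ and all large $n$, these two stay in $S_r$ while in $Q_p$, with probability at least $1-2\e$.

The sides of $Q_p$ contain only finitely many vertices of $S_r$. So beyond a deterministic level both backward geodesics lie in $S_r$, and hence so does $\gamma^n$. Lemma \ref{l:fatou} gives a $t$-directed geodesic from $x$. Monotone limits of these geodesics give one for every real $t$. This proves (i).

{\bf Step 3: the upper bound.} For $x\ne y$ on the same level, let $\cE_{x,y}$ be the set of $t$ for which there are disjoint $t$-directed geodesics from $x$ and $y$. Then $\cE$ is the countable union of these sets. For a bounded open interval $U$, let $L_k(U)$ be the segment of column $k$ on which $\tau\in U$. If $U$ meets $\cE_{x,y}$, Lemma \ref{l:cross}(a) gives $O(L_k(U))>0$ for all large $k$. By Lemma \ref{l:loc} and Fatou's lemma, a fixed $t$ lies in $\cE_{x,y}$ with probability at most $\e+C\sqrt\eta$ for every small $\eta$. So this probability is zero.

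Cover a compact interval by $O(1/\eta)$ open intervals of length $\eta$, and let $N_\eta$ be the number of these that meet $\cE_{x,y}$. The same two lemmas and Markov's inequality give
\[
\P\{N_\eta>\eta^{-1/2-\kappa}\}\le\e+C\eta^\kappa\qquad\text{for }\kappa>0 .
\]
Hence almost surely $N_\eta\le\eta^{-1/2-\kappa}$ along a sequence $\eta\to0$. Thus $\dim\cE\le1/2$.

{\bf Step 4: the lower bound.} Fix $p$, and put $x=p+e_2$ and $y=p+e_1$. For rational $t$, the $t$-directed geodesics from $x$ and $y$ coalesce by Step 3. Let $\phi(t)=G(x,w)-G(y,w)$ for any $w$ on their common part. By Lemma \ref{l:cross}(a), $\phi$ is nonincreasing. For rational $t,t'\in U$ we have $|\phi(t)-\phi(t')|\le O(L_k(U))$ for all large $k$.

Let $0<\beta<1/2$, and choose $q$ with $q(1/2-\beta)>1$. Consider the event that, for some $r_0\le r\le r_1$, the function $\phi$ changes by more than $2^{-\beta r}$ between consecutive points of $2^{-r}\Z\cap[-T,T]$. By Lemma \ref{l:loc} and Fatou's lemma its probability is at most
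\[
\e+C\sum_{r\ge r_0}2^{\,r-rq(1/2-\beta)} .
\]
Let $r_1\to\infty$, then $r_0\to\infty$, then $\e\to0$. Almost surely $\phi$ extends to $\R$ as a locally H\"older function of every order $\beta<1/2$. This holds for all $p$ simultaneously.

Now let $p$ be the vertex at which the geodesics from the origin with directions $0$ and $1$ separate. Then $\phi(0)>0>\phi(1)$. Let $S$ be the set of $t$ for which $\phi(t)$ is not of the form $G(x,w)-G(y,w)$. The set $\phi(S)$ contains an interval with countably many points removed. H\"older continuity therefore gives $\dim S\ge1/2$.

Suppose that $t$-directed geodesics from $x$ and $y$ coalesce, and let $w$ lie on their common part. Lemma \ref{l:cross}(a) gives $\phi(t')\ge G(x,w)-G(y,w)\ge\phi(t'')$ for all rational $t'<t<t''$. By continuity $t\notin S$. Together with (i) this shows $S\subset\cE$, and proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:III}]
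In regime (III), $\tau$ is bounded. On $L=\{k\}\times[l,n]$ it varies by at most $\eta_l=\sum_{j>l}b_j^{-2}$. Suppose there are disjoint free geodesics from two vertices $x,y$ on the same level. For each $l$ and all large $k$, both cross column $k$ above row $l$. So $O(L)>0$ for large $n$, by Lemma \ref{l:cross}(a). By Lemma \ref{l:loc} this has probability at most $\e+C\sqrt{\eta_l}$, which can be made arbitrarily small. Hence all free geodesics coalesce, and there is at most one from each vertex.

For existence take $v_n=(n,n)$, and fix $x$, $k\ge x_1$ and $\e$. With probability at least $1-\e$, the backward $s_2$-geodesic of Lemma \ref{l:strad} is left of $\gamma^n$. By Lemma \ref{l:exit} it leaves $[(k,j),v_n]$ through the west side with probability at most
\[
2\sqrt{(a_k+s_2)/\lambda}\;\exp\Bigl\{\tfrac12\lambda^2\sum_{t\ge j}(b_t-s_2-2\lambda)^{-2}\Bigr\}.
\]
This is below $\e$ if we choose first $\lambda$ and then $j$ large. So with probability at least $1-2\e$, the part of $\gamma^n$ beyond level $k+j$ lies in the columns $i\ge k$. Rows are symmetric. Lemma \ref{l:fatou} gives a free geodesic from $x$.

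In regime (IV), assume by transposition that $B_2<\infty=A_2$. Then $b_j\to\infty$, so every free path visits a vertex $x$ with $\cZ_x^\circ\ne\varnothing$. Fix such an $x$, a parameter $s\in\cZ_x^\circ$ and a small $\lambda$. As $m\to\infty$, $f'_{[x,(m,n)]}(s+2\lambda)\to-\infty$ uniformly in $n$. By Lemma \ref{l:exit}, the $s$-geodesic from $x$ is almost surely trapped in a column. A free geodesic from $x$ would thus be right of the $s$-geodesics for all rational $s\in\cZ_x^\circ$. Since $\min_{j\ge x_2}b_j$ is attained, Lemma \ref{l:free}(b) rules this out.
\end{proof}

\appendix
\section{Planar monotonicity}

The following standard facts hold for any weights with unique geodesics.

\begin{lemma}\label{l:cross}
{\rm(a)} Let $p\preceq p'$ and $u\preceq u'$, with $p,p'\le u,u'$. Then
\[
G(p,u)+G(p',u')\ge G(p,u')+G(p',u).
\]
The inequality is strict if the geodesics from $p$ to $u$ and from $p'$ to $u'$ are disjoint.

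{\rm(b)} Let $h$ be a solution and $w+e_2\le v$. If the $h$-geodesic from $w$ leaves $[w,v]$ through the north side, then $J_w\le G(w,v)-G(w+e_2,v)$. If the $h$-geodesic from $w+e_2$ leaves through the east side, the reverse inequality holds. The transposed statements hold for $I_w$.

{\rm(c)} Let $h,h'$ be solutions with $h(x)-h(y)=h'(x)-h'(y)$. If the $h'$-geodesic from $x$ meets the $h$-geodesic from $y$ at $w$, then the $h$-geodesic from $x$ visits $w$.
\end{lemma}

\begin{proof}
(a) The geodesics from $p$ to $u'$ and from $p'$ to $u$ share a vertex. Exchange their tails there. In case of equality the two resulting paths are geodesics, and they intersect.

(b) In the first case the $h$-geodesic from $w$ meets the geodesic from $w+e_2$ to $v$ at some vertex $q$. By \eqref{dom},
\[
G(w,v)\ge h(w)-h(q)+G(q,v),\qquad G(w+e_2,v)\le h(w+e_2)-h(q)+G(q,v).
\]
Subtract. In the second case exchange the roles of $w$ and $w+e_2$.

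(c) By \eqref{dom},
\[
h'(x)-h'(y)\le G(x,w)-G(y,w)\le h(x)-h(y).
\]
So the second inequality is an equality. This means that \eqref{dom} is an equality for $h$ between $x$ and $w$.
\end{proof}

\end{document}
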